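\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\bthm#1{\vskip10pt\noindent{\bf#1}\space\bgroup\em}
\def\ethm{\egroup\vskip10pt\noindent}
\def\rem{\vskip10pt\noindent}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\N}{{\bf N}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\lcm}{lcm}

\begin{document}
\begin{center}
{\bf THE EXACT DENOMINATOR OF THE INVERSE VARCHENKO MATRIX OF A REAL
ARRANGEMENT AND APPLICATIONS TO GRAM MATRICES OF QUON ALGEBRAS AND COXETER
GROUPS. THE SHARP FORM OF ZAGIER'S CONJECTURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents
\newpage

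\begin{center}
{\Large\bf Introduction}\addcontentsline{toc}{section}{Introduction}
\end{center}

The scalar products of $n$-particle states for the relations
$a(k)a^\dagger(l)-q\,a^\dagger(l)a(k)=\delta_{kl}$ are given by the
$n!\times n!$ matrix $A_n(q)=(q^{{\rm inv}(\sigma^{-1}\tau)})$. Zagier [Zag]
conjectured that the first of the polynomials
$$\Delta_n=\prod_{s=2}^n(1-q^{s(s-1)}),\qquad
\delta_n=\prod_{s=2}^n(1-q^{s(s-1)})^{n-s+1}$$
is a common denominator for the entries of $A_n(q)^{-1}$. Meljanac and Svrtan
[MS] disproved this for $n=8$ and proved that the second one is a common
denominator (the Extended Zagier's Conjecture). Randriamaro [Ran] recovered
$\delta_n$ from a bound, based on [AM], for the Varchenko matrix [Var] of a
real hyperplane arrangement; $A_n(q)$ is the case of the braid arrangement.
The {\em least} common denominator is the last invariant factor in the Smith
normal form of the $q$-Varchenko matrix, whose study is proposed in [Sta].
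Denham and Hanlon [DH] determined this normal form at $q=\pm1$. At other roots
of unity, the general results known to us are Varchenko's determinant, which
locates the poles of the inverse, and upper bounds for their orders.

We determine the least common denominator for {\em every} real arrangement.
By Theorem 2.3.2, the order of the pole of the inverse $q$-Varchenko matrix at
$\zeta$ is the greatest length $k$ of a chain of flats
$$\emptyset=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_k$$
such that every minor $X_i/X_{i-1}$ is connected and every
$\zeta^{2|X_i|}$ equals $1$. The theorem also allows positive integer weights
on the hyperplanes. The upper bound (Proposition 1.5.2) comes from counting
lattice points in cones. For the lower bound we must exclude cancellation
between different chains. We do so with a period identity (Proposition 2.2.1),
whose exponents can be shifted by integers until all its terms are positive.

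For Zagier's matrix the least common denominator $\cD_n$ is given (Theorem
3.1.1) by
$$\cD_1=1,\qquad \cD_n=(1-q^{n(n-1)})\lcm_{0<j<n}\cD_j\cD_{n-j}.$$
In Corollary 3.1.2 we deduce that Zagier's conjecture holds if and only if
$n\le7$, and that $\deg\cD_n\sim 1.202\ldots\cdot n^3/3$, the constant being
$\sum j^{-3}$. For comparison, $\deg\Delta_n\sim n^3/3$ and
$\deg\delta_n\sim n^4/12$. Further applications concern multiparametric Gram
matrices and finite Coxeter groups. The other invariant factors are not
determined here.

The series for the inverse in 1.3 is essentially known. It is a form of the
recursions of [BSp], [MS] and [AM], and of the face flag expansion of Koizumi
[Ko1]. Its interpretation through lattice points of the Bergman fan is due to
Lam [Lam], who also observed that twisted period relations connect this series
with its continuous analogue. We rely on those relations, due to Cho and
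Matsumoto [CM], and on the residue formula of [Mat] and [MH]. A related result
is Koizumi's description [Ko2], by chains of flats, of the pole at $q=-1$ of
the {\em sum} of all entries of the inverse.

\section{Varchenko matrices, chains of flats and an upper bound}

\subsection{The matrix $V_q$ and resonant chains}

Let $\cA=\{H_e: e\in E\}$ be a finite set of affine hyperplanes
$H_e=\{f_e=0\}$ in $\R^r$. For chambers $C,D$ let $S(C,D)\subseteq E$ be the
set of hyperplanes separating them. The {\em Varchenko matrix} is
$$V(C,D)=\prod_{e\in S(C,D)}a_e .$$
It is the identity modulo the variables $a_e$, so it is invertible over
$\Z[[a_e]]$. We fix positive integers $m_e$ and write $V_q$ for the
specialization $a_e=q^{m_e}$. The $q$-Varchenko matrix is the case $m_e=1$.
The order of the pole of a matrix is the maximum over its entries, and is $0$
if there is no pole.

We use the following notations.
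\begin{description}
\item[$1_X$] is the indicator vector of $X\subseteq E$, and
$\alpha(X)=\sum_{e\in X}\alpha_e$ for $\alpha\in\C^E$.
\item[$z(F)$] is the set of hyperplanes containing the face $F$ of $\cA$. The
sets $z(F)$ are the {\em flats}, and $\rk z(F)$ is the codimension of $F$.
\item[$\cA_X$] is the central arrangement formed by a flat $X$.
\item[$X/X'$,] for flats $X'\subseteq X$, is the matroid on $X\setminus X'$
given by the normal vectors modulo the span of those in $X'$. It is
{\em connected} if it is not a direct sum of two nonempty matroids.
\end{description}

A chain of flats $\emptyset=X_0\subsetneq X_1\subsetneq\cdots\subsetneq X_k$
is {\em connected} if all the minors $X_i/X_{i-1}$ are connected. It is
{\em resonant at} $\zeta\in\C$ if $\zeta^{2m(X_i)}=1$ for $1\le i\le k$. We
denote by $k(\zeta)\ge0$ the greatest length of a connected chain which is
resonant at $\zeta$.

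\subsection{A reduction to the central case}

Passing to a quotient of $\R^r$, we may assume that the normal vectors span.
We use two classical Brianchon--Gram identities. Let $T_F$ be the indicator
function of the tangent cone of $\overline C$ along its face $F$, and let $y$
lie on no hyperplane. Then
\begin{equation}\label{BG1}
\sum_{F\le C,\ F\ {\rm bounded}}(-1)^{\dim F}T_F(y)=[\,y\in C\,],
\end{equation}
where $[\ ]$ is the truth value. If $\cA$ is central, then also
\begin{equation}\label{BG2}
\sum_{F\le C}(-1)^{r-\dim F}T_F(y)=[\,-y\in C\,].
\end{equation}

\bthm{PROPOSITION 1.2.1.} The order of the pole of $V_q^{-1}$ at $\zeta$ is
the maximum of the corresponding orders for the arrangements $\cA_X$, where
$X$ runs over the flats.
\ethm
{\bf Proof.} The chambers having $F$ as a face correspond bijectively to the
chambers of $\cA_{z(F)}$. Let $W_F$ be the inverse Varchenko matrix of
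$\cA_{z(F)}$, placed in these rows and columns and extended by zero. For
$C'\ge F$, the factor of $V(C',D)$ coming from hyperplanes outside $z(F)$ does
not depend on $C'$. Hence $W_FV=\Gamma_F$, where
$$\Gamma_F(C,D)=[\,F\le C,\ S(C,D)\cap z(F)=\emptyset\,]\;V(C,D).$$
As $\Gamma_F$ is polynomial, the pole of $W_F=\Gamma_FV^{-1}$ is no higher than
that of $V^{-1}$. Conversely, (\ref{BG1}) says that
$\sum(-1)^{\dim F}\Gamma_F=I$, summed over bounded faces. So
$V^{-1}=\sum(-1)^{\dim F}W_F$. \hfill$\Box$

\rem The number $k(\zeta)$ is likewise the maximum of its values for the
$\cA_X$. {\em Until Theorem 2.3.2 we therefore assume that the $f_e$ are linear
forms spanning $(\R^r)^*$, with $r\ge1$.} Their matroid is denoted by $M$.

\subsection{A series for the inverse}

For a chamber $C$ put $\cF(C)=\{z(F):F\le C\}$. Taking $y\in-D$ in
(\ref{BG2}) gives
\begin{equation}\label{witt}
\sum_{X\in\cF(C),\ X\subseteq S(C,D)}(-1)^{\rk X}=[\,C=D\,].
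\end{equation}
For $w\in\R^E_{\ge0}$ and $t>0$ we call $L_t(w)=\{e:w_e\ge t\}$ a
{\em level set} of $w$. Put
$$\Omega(C)=\{w\in\N^E: L_j(w)\in\cF(C)\hbox{ for all }j\ge1\},\qquad
\rho(w)=\sum_{j\ge1}\rk L_j(w).$$
Reversing the signs of $C$ on $z(F)$, where $F\le C$, produces a chamber which
still has $F$ as a face. For $w\in\Omega(C)$ we can do this for all the
$L_j(w)$, starting with the smallest set. The result is a chamber $C^w$ with
$S(C,C^w)=\{e:w_e\hbox{ odd}\}$.

\bthm{PROPOSITION 1.3.1.} With $a^w=\prod a_e^{w_e}$ we have
$$V^{-1}(C,D)=\sum_{w\in\Omega(C),\ C^w=D}(-1)^{\rho(w)}a^w .$$
\ethm
{\bf Proof.} We must show that
$\sum_{w\in\Omega(C)}(-1)^{\rho(w)}a^wV(C^w,D)=[C=D]$. Put $S=S(C,D)$. We have
$a^wV(C^w,D)=a^u$, where $u$ is determined by $u\equiv1_S\pmod 2$ and
$u_e-1\le w_e\le u_e$. These inequalities mean that
$L_{j+1}(u)\subseteq L_j(w)\subseteq L_j(u)$ for all $j\ge1$. Sets satisfying
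these inclusions are automatically nested, so they can be chosen
independently. For $u\equiv1_S$ the coefficient of $a^u$ is therefore
$$\prod_{j\ge1}c_j,\qquad
c_j=\sum_{X\in\cF(C),\ L_{j+1}(u)\subseteq X\subseteq L_j(u)}(-1)^{\rk X}.$$
The vector $u=0$ occurs exactly when $C=D$, and its coefficient is $1$.

Let $j=\max u_e\ge1$, and suppose that the product is not zero. Then there is
$Y\in\cF(C)$ containing $L_j(u)$ on which $u$ takes no values other than $j-1$
and $j$. Indeed, take $Y=E$ if $j=1$, and use $c_{j-1}\ne0$ otherwise. By
parity, the nonempty set $L_j(u)$ is $Y\cap S$ or $Y\setminus S$. In $\cA_Y$ it
is thus the set separating $C$ from $D$ or from $-D$. Since
$L_{j+1}(u)=\emptyset$, formula (\ref{witt}) for $\cA_Y$ gives $c_j=0$, a
contradiction. \hfill$\Box$

\subsection{The fan $\Sigma$}

Let $\Pi$ be the convex hull of the vectors $1_I$, where $I$ is independent in
$M$. We recall some standard facts (cf. [FS]). The edges of $\Pi$ are parallel
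to vectors $1_e$ or $1_e-1_{e'}$. For $w\ge0$, an independent set $I$ has
maximal $w$-weight if and only if $|I\cap L|=\rk L$ for every level set $L$.
For $w\in\Omega(C)$ this maximal weight is $\rho(w)$.

Call $w\in\R^E$ {\em admissible} if $w\ge0$ and all its level sets are flats.
Equivalently, every $e\in E$ lies in an independent set of maximal $w$-weight.
So the admissible vectors form a subfan $\Sigma$ of the normal fan of $\Pi$.
We write $\tau^\circ$ for the relative interior of a cone $\tau$.

\bthm{LEMMA 1.4.1.} Let $\tau\in\Sigma$.

a) For each chamber $C$, either all lattice points of $\tau^\circ$ lie in
$\Omega(C)$ or none does.

b) There is a connected chain $X_1\subsetneq\cdots\subsetneq X_{\dim\tau}$ with
all $1_{X_i}\in\tau$.
\ethm
{\bf Proof.} Take $w\in\tau^\circ$. Let
$\emptyset=Y_0\subsetneq\cdots\subsetneq Y_s$ be its distinct level sets, and
put $Y_{s+1}=E$.

a) (Cf. [AKW].) Let $\Lambda\subseteq\R^E$ be the image of $x\mapsto(f_e(x))$,
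and let $\Lambda_w=\lim_{t\to0+}{\rm diag}(t^{-w_e})\Lambda$. The Pl\"ucker
coordinates of $\Lambda_w$ are those of $\Lambda$ at the bases of maximal
$w$-weight, and zero elsewhere. Hence $\Lambda_w$ depends only on $\tau$. On
the other hand, $\Lambda_w$ is the direct sum, over $1\le i\le s+1$, of the
spaces
$$\{(f_e(x))_{e\in Y_i\setminus Y_{i-1}}:\ f_{e'}(x)=0\hbox{ for }e'\in Y_{i-1}\}.$$
It contains a vector with the signs of $C$ if and only if all $Y_i$ lie in
$\cF(C)$. Indeed, a point of the face of $C$ with zero set $Y_{i-1}$ gives a
vector with the right signs in the $i$-th summand. Conversely, given such
points $x_i$, the point $x_{s+1}+\epsilon x_s+\cdots+\epsilon^{s-i}x_{i+1}$
lies, for small $\epsilon>0$, in a face of $C$ with zero set $Y_i$.

b) The face of $\Pi$ maximizing $w$ is the product of the base polytopes of
the $Y_i/Y_{i-1}$, $i\le s$, and of the independence polytope of $E/Y_s$. The
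last factor has full dimension because $E/Y_s$ has no loops. The base polytope
of a connected matroid has codimension one. Hence the span of $\tau$ has as a
basis the indicator vectors of the connected components of the minors
$Y_i/Y_{i-1}$, $i\le s$. In particular these components depend only on $\tau$.
Choose $w\in\tau^\circ$ with distinct values on distinct components. Its level
sets then form a connected chain of length $\dim\tau$. Every independent set
of maximal $w$-weight also maximizes $|I\cap Y_i|$, so $1_{Y_i}\in\tau$.
\hfill$\Box$

\subsection{The upper bound}

For $\tau\in\Sigma$ and $p\in(\Z/2)^E$ put
$$g_{\tau,p}(q)=\sum_{w\in\tau^\circ\cap\Z^E,\ w\equiv p}q^{\sum m_ew_e}.$$

\bthm{LEMMA 1.5.1.} If $X\ne\emptyset$ and $1_X\in\tau$, then
$(1-q^{2m(X)})g_{\tau,p}$ is a $\Z[q]$-linear combination of series
$g_{\tau',p'}$, where the $\tau'$ are proper faces of $\tau$.
\ethm
{\bf Proof.} Put $v=1_X$. In its span, $\tau$ is defined by facet inequalities
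$\ell\ge0$, where each $\ell(w)$ has the form $\pm w_e$ or $w_e-w_{e'}$. As
$v\in\tau$, we have $\ell(v)\in\{0,1\}$. As $\tau$ is pointed, some $\ell(v)$
equals $1$.

For a lattice point $w\in\tau^\circ$ let $j=\min\{\ell(w):\ell(v)=1\}$. Then
$j$ is a positive integer, and $u=w-jv$ is a lattice point of $\partial\tau$
such that $\ell(u)>0$ whenever $\ell(v)=0$. Conversely, every such pair $(u,j)$
arises from $w=u+jv\in\tau^\circ$. The points $u$ are exactly the lattice
points in the relative interiors of a certain set of proper faces $\tau'$.
Summing separately over odd and even $j$, we get
$$(1-q^{2m(X)})\,g_{\tau,p}=\sum_{\tau'}
\bigl(q^{m(X)}g_{\tau',p+v}+q^{2m(X)}g_{\tau',p}\bigr).\eqno\Box$$

\bthm{PROPOSITION 1.5.2.} The order of the pole of $V_q^{-1}$ at $\zeta$ is at
most $k(\zeta)$.
\ethm
{\bf Proof.} On $\tau^\circ\cap\Omega(C)$ we have $\rho(w)=w(I)$ for a fixed
independent set $I$. So both $(-1)^{\rho(w)}$ and $C^w$ depend only on $\tau$
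and on $w$ modulo $2$. By Proposition 1.3.1 and Lemma 1.4.1 a), every entry of
$V_q^{-1}$ is a signed sum of series $g_{\tau,p}$.

We show by induction on $\dim\tau$ that $g_{\tau,p}$ is rational, with a pole
of order at most $\min(\dim\tau,k(\zeta))$ at $\zeta$. This is clear for
$\tau=\{0\}$. Otherwise take the chain of Lemma 1.4.1 b). If
$\zeta^{2m(X_i)}\ne1$ for some $i$, apply Lemma 1.5.1 to $X_i$: the order is at
most the maximum of the orders for proper faces. If there is no such $i$, the
chain is resonant and $\dim\tau\le k(\zeta)$. Lemma 1.5.1 for $X_1$ then bounds
the order by $1+(\dim\tau-1)$, since $1-q^{2m(X_1)}$ has simple zeros.
\hfill$\Box$

\section{Twisted periods and the exact denominator}

\subsection{The period relation}

We recall what we need from twisted de Rham theory. Let $\cal Y$ be a smooth
complex projective variety of dimension $r$, and let $\bigcup K_j$ be a simple
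normal crossing divisor with affine complement $U$. Let $\Psi$ be a product of
complex powers of invertible regular functions on $U$. Assume that its order
$\kappa_j$ along $K_j$ is never an integer. Consider cycles in $U$ loaded with
branches of $\Psi$, and cycles loaded with branches of $\Psi^{-1}$.

\bthm{THEOREM 2.1.1.} {\rm([CM], [Mat]; in this generality [MH, \S2.1].)}

a) For either loading, homology vanishes outside degree $r$, and the map from
compact to locally finite homology is an isomorphism. Thus both groups in
degree $r$ have dimension $|\chi(U)|$, and intersection of cycles pairs them
perfectly.

b) Let $\{\Gamma_l^+\}$, $\{\Gamma_l^-\}$ be dual bases for this pairing, and
let $\omega$ be a logarithmic $r$-form on $\cal Y$. Then
$$\sum_l\int_{\Gamma_l^+}\Psi\omega\int_{\Gamma_l^-}\Psi^{-1}\omega
=\pm(2\pi i)^r\sum_P\frac{({\rm Res}_P\,\omega)^2}{\prod_{K_j\ni P}\kappa_j},$$
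where $P$ runs over the points lying on $r$ of the $K_j$, and the sign depends
only on orientation conventions.
\ethm
Part b) combines the twisted period relation with the residue formula for the
intersection number of $\omega$ with itself. The integrals are taken over
compact representatives. They equal the ordinary improper integrals if the
loading has an exponent with positive real part along every $K_j$ met by the
closure of the cycle (see [AK, Ch.~3]).

\subsection{A period identity for $V^{-1}$}

Fix a basis $B$ of $M$ and use the $x_b=f_b$, $b\in B$, as coordinates. For
$I\subseteq B$, the flat $\cl I$ consists of those $e$ for which $f_e$ involves
only the $x_b$ with $b\in I$. Define
$$Z_B(\alpha)=\sum_{(b_1,\dots,b_r)}\ \prod_{j=1}^r
\frac1{\alpha(\cl\{b_1,\dots,b_j\})},\qquad\alpha\in\C^E,$$
where the sum is over all orderings of $B$. Let $V[\alpha]$ be the Varchenko
matrix with $a_e=\exp(\pi i\alpha_e)$.

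Replacing $a_e$ by $-a_e$ conjugates $V$ by the diagonal matrix of the signs of
$f_e$ on the chambers. Therefore
\begin{equation}\label{sign}
V[\alpha+n]=JV[\alpha]J\quad\hbox{for }n\in\Z^E,
\end{equation}
with a diagonal matrix $J$ of signs depending only on $n$.

\bthm{PROPOSITION 2.2.1.} On the convex domain
${\cal U}=\{(\alpha,\lambda):2\re\lambda>2r+\sum|\alpha_e|\}$ in $\C^E\times\C$
there are holomorphic functions $Q_C$, $R_C$, indexed by the chambers, such
that
\begin{equation}\label{period}
\sum_{C,D}Q_C\;V[\alpha]^{-1}(C,D)\;R_D
=\frac{2\lambda}{2\lambda-\alpha(E)}\,Z_B(\alpha).
\end{equation}
\ethm
{\bf Proof.} With $z\cdot z=\sum_{b\in B}z_b^2$, put
$$U=\Bigl\{z\in\C^r:(1+z\cdot z)\prod_ef_e(z)\ne0\Bigr\},\quad
\Psi=(1+z\cdot z)^{-\lambda}\prod_ef_e^{\alpha_e},\quad
\omega=\bigwedge_{b\in B}\frac{dz_b}{z_b}.$$
We first take $(\alpha,\lambda)\in\cal U$ generic with all $\re\alpha_e>1$.

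{\em Step 1. The residues.} In $\C\PP^r$ blow up the closures of the
intersections of the $H_e$, in order of increasing dimension [DP]. The
hyperplane $z_0=0$ at infinity, the quadric
${\cal Q}=\{z_0^2+z\cdot z=0\}$ and their intersection are transversal to all
these subspaces. This holds because a definite form stays nondegenerate on
every real subspace. We obtain a simple normal crossing compactification of
$U$. Its boundary components are $K_X$ for the nonempty flats $X$, $K_\infty$
and $K_{\cal Q}$. The orders of $\Psi$ along them are $\alpha(X)$,
$2\lambda-\alpha(E)$ and $-\lambda$.

The form $\omega$ has no pole along $K_{\cal Q}$, so points of $K_{\cal Q}$
contribute nothing in Theorem 2.1.1 b). The remaining points $P$ come in pairs,
one pair for each complete flag $Y_1\subset\cdots\subset Y_r=E$. They are the
intersections of $K_{Y_1}\cap\cdots\cap K_{Y_{r-1}}$ with $K_E$ and with
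$K_\infty$.

Choose linear coordinates $y_1,\dots,y_r$ such that $y_1,\dots,y_j$ span the
forms of $Y_j$, and put $y_j=t_jt_{j+1}\cdots t_r$. The $t_j$ are local
coordinates at the first point. At the second, $t_r$ is replaced by $1/t_r$.
For $e\in Y_j\setminus Y_{j-1}$, the form $f_e$ is $t_j\cdots t_r$ times a
unit. So at both points the residue of $\omega$ is $\pm1$ if $B$ has one
element in each $Y_j\setminus Y_{j-1}$, and is $0$ otherwise. The sum over $P$
is therefore
$$Z_B(\alpha)\,\alpha(E)\Bigl(\frac1{\alpha(E)}+\frac1{2\lambda-\alpha(E)}\Bigr)
=\frac{2\lambda}{2\lambda-\alpha(E)}Z_B(\alpha).$$

{\em Step 2. Dual bases.} Every point of $\C\PP^r\setminus\cal Q$ can be
written as $[\xi+i\eta]$ with
$$\xi,\eta\in\R^{r+1},\qquad|\xi|=1,\qquad\eta\perp\xi,\qquad|\eta|<1,$$
uniquely up to a common sign. (Scale the homogeneous coordinates so that the
sum of their squares is positive.) Thus $\C\PP^r\setminus\cal Q$ is a bundle of
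open balls over $\R\PP^r$, and the same holds inside every subspace defined
over $\R$. Hence each such subspace minus $\cal Q$ has the Euler characteristic
of its real locus. Inclusion and exclusion over the $H_e$ and the hyperplane
at infinity gives $\chi(U)=\chi_c(U\cap\R^r)$. So $|\chi(U)|$ is the number of
chambers.

Choose $x_C\in C$, and let $\Gamma_C$ be the ball lying over $x_C$. On its
closure the real parts of $z_0$ and of the $f_e$ are nonzero constants. So this
closure avoids all the hyperplanes, and $\Gamma_C$ is a locally finite cycle of
$U$ whose boundary lies on $\cal Q$. It meets the real locus only at $x_C$, and
does so transversally.

Load $C$ with $(1+x\cdot x)^{-\lambda}\prod|f_e|^{\alpha_e}$, a constant
multiple of a branch of $\Psi$. Load $\Gamma_C$ with the reciprocal function,
continued from $x_C$. A compact representative of $\Gamma_C$ is obtained by
changing it only near $\cal Q$, which is disjoint from $\R\PP^r$. So the
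intersection number of $C$ and $\Gamma_D$ is $\pm\delta_{CD}$. By the dimension
count, these cycles are dual bases up to sign.

Put $\beta=\alpha-1_B$. Up to sign, the period of $C$ is the convergent
integral
$$P_C=\int_C(1+x\cdot x)^{-\lambda}\prod_e|f_e(x)|^{\beta_e}\,dx .$$
On $\Gamma_C$ the equation of $\cal Q$ takes the value $1-|\eta|^2$. So the
period of $\Gamma_C$ has the form
$$Q_C=\int_{|\eta|<1}(1-|\eta|^2)^{\lambda}\,h_C(\eta;\alpha,\lambda)\,d\eta ,$$
where $h_C$ is smooth on the closed ball and entire in $(\alpha,\lambda)$. Thus
$Q_C$ is holomorphic on all of $\cal U$. After absorbing signs and
$(2\pi i)^{-r}$ into $Q_C$, Theorem 2.1.1 and Step 1 give
\begin{equation}\label{PQ}
\sum_CQ_CP_C=\frac{2\lambda}{2\lambda-\alpha(E)}Z_B(\alpha).
\end{equation}

{\em Step 3. The poles of $P_C$.} For a chamber $D$ choose $y\in D$ with
$|y|<1$, and let $\varepsilon_e$ be the sign of $f_e(y)$. Using principal
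branches, put
$$R_D=\int_{\R^r+iy}(1+z\cdot z)^{-\lambda}
\prod_e(\varepsilon_ef_e(z))^{\beta_e}\,dz .$$
For $z=x+iy$ we have ${\rm Im}\,\varepsilon_ef_e(z)=|f_e(y)|>0$ and
$\re(1+z\cdot z)=1-|y|^2+|x|^2>0$. So the integrand is smooth, and it is
$O\bigl((1+|x|)^{\sum|\beta_e|-2\re\lambda}\bigr)$ locally uniformly in the
parameters. Hence $R_D$ is holomorphic on all of $\cal U$.

By Cauchy's theorem $R_D$ is unchanged when $y$ is replaced by $ty$, $0<t<1$.
When all $\re\beta_e>0$ we may let $t\to0$, by dominated convergence. On the
chamber $C$, the factor $(\varepsilon_ef_e)^{\beta_e}$ tends to
$|f_e|^{\beta_e}$, multiplied by $\exp(\pi i\beta_e)$ if $e\in S(C,D)$. Thus
$$R_D=\sum_CV[\beta](D,C)\,P_C .$$
Solve for the $P_C$ and substitute in (\ref{PQ}). By (\ref{sign}) we may
replace $V[\beta]$ by $V[\alpha]$, after changing the signs of some $Q_C$ and
$R_D$. This proves (\ref{period}) on a nonempty open subset of $\cal U$. Both
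sides are meromorphic on $\cal U$, so the identity holds throughout.
\hfill$\Box$

\subsection{Formula for the least common denominator}

By (\ref{sign}), an integer shift of $\alpha$ does not affect the poles of
$V[\alpha]^{-1}$. It does change $Z_B(\alpha)$, and we use this freedom to make
all its terms positive.

\bthm{LEMMA 2.3.1.} Let $X_1\subsetneq\cdots\subsetneq X_k$ be a connected
chain, and let $B$ be a basis with $|B\cap X_i|=\rk X_i$ for all $i$. Let
$\theta\in\R$ satisfy $\theta\,m(X_i)\in\Z$ for all $i$. Then there is
$\alpha^*\in\theta m+\Z^E$ such that
$$\alpha^*(X_i)=0\quad(1\le i\le k),\qquad\alpha^*(\cl I)\ge0\quad(I\subseteq B).$$
\ethm
{\bf Proof.} Put $E_i=X_i\setminus X_{i-1}$. Changing one coordinate in each
$E_i$ by an integer, we find $\alpha^0\in\theta m+\Z^E$ with all
$\alpha^0(E_i)=0$.

Let ${\cal G}_i$ be the bipartite graph on $E_i$ in which $b\in E_i\cap B$ is
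joined to $e\in E_i\setminus B$ when $x_b$ occurs in $f_e$. This is the
fundamental graph of the matroid $X_i/X_{i-1}$ with respect to its basis
$E_i\cap B$. It is connected, since otherwise that matroid would be a direct
sum. Define the integer vector
$$\gamma=1_{E\setminus X_k}+\sum_{i=1}^k\ \sum_{(b,e)\ {\rm edge\ of}\ {\cal G}_i}(1_b-1_e).$$
Clearly $\gamma(X_i)=0$.

Let $Y=\cl I$ with $I\subseteq B$. If $(b,e)$ is an edge and $e\in Y$, then
$b\in Y$. So every summand of $\gamma(Y)$ is nonnegative. If $\gamma(Y)=0$,
then $Y\subseteq X_k$ and no edge has exactly one end in $Y$. By
connectedness, $Y$ is then a union of sets $E_i$, and $\alpha^0(Y)=0$. Hence
$\alpha^*=\alpha^0+N\gamma$ has the required properties for any integer
$N>\sum|\alpha^0_e|$. \hfill$\Box$

\rem We can now prove the main result. Let $\Phi_d$ be the $d$-th cyclotomic
polynomial, with $\Phi_1=1-q$, and let $\zeta_d$ be a primitive $d$-th root of
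unity.

\bthm{THEOREM 2.3.2. [THE DENOMINATOR FORMULA]} Let $\cA$ be any finite
arrangement of real affine hyperplanes, with positive integer weights $m_e$.
For every $\zeta\in\C$, the order of the pole of $V_q^{-1}$ at $\zeta$ equals
$k(\zeta)$, the greatest length of a connected chain of flats resonant at
$\zeta$. Consequently
$$\cD_\cA(q)=\prod_{d\ge1}\Phi_d(q)^{k(\zeta_d)}$$
is the least common denominator of the entries of $V_q^{-1}$. It is the last
invariant factor of $V_q$ over ${\bf Q}[q]$, and $\cD_\cA V_q^{-1}$ has entries
in $\Z[q]$.
\ethm
{\bf Proof.} By 1.2 we may assume that $\cA$ is central and that the $f_e$
span. The upper bound is Proposition 1.5.2.

For the lower bound take a connected resonant chain of length
$k=k(\zeta)\ge1$. Then $\zeta=\exp(\pi i\theta)$ with $\theta$ real and all
$\theta\,m(X_i)\in\Z$. Choose $B$ and $\alpha^*$ as in Lemma 2.3.1, fix a real
$\lambda>r+\frac12\sum|\alpha_e^*|$, and put
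$$\alpha=\alpha^*+\epsilon m,\qquad q=\zeta\exp(\pi i\epsilon).$$
By (\ref{sign}), $V[\alpha]$ agrees with $V_q$ up to conjugation by a constant
matrix of signs. Neither $\det V_q$ nor any denominator in $Z_B$ vanishes
identically in $\epsilon$. So (\ref{period}) can be restricted to this line
near $\epsilon=0$. There $Q_C$ and $R_D$ are holomorphic, and
$2\lambda/(2\lambda-\alpha(E))$ is holomorphic and nonzero. Hence the pole of
$V_q^{-1}$ at $\zeta$ is at least as high as that of $Z_B(\alpha^*+\epsilon m)$
at $\epsilon=0$.

For $\epsilon>0$ every term of $Z_B(\alpha^*+\epsilon m)$ is positive, by Lemma
2.3.1. Order $B$ so that each $B\cap X_i$ is an initial segment. The
corresponding term contains the $k$ factors $1/(\epsilon\,m(X_i))$. So
$Z_B\ge c\,\epsilon^{-k}$ for some $c>0$ and all small $\epsilon>0$, and the
pole has order at least $k$.

Over a principal ideal domain, the last invariant factor of a nonsingular
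matrix is the least common denominator of its inverse. Finally, the entries of
$\cD_\cA V_q^{-1}$ are polynomials lying in $\Z[[q]]$, hence in $\Z[q]$.
\hfill$\Box$

\rem{\bf Example 2.3.3.} It is not enough for the flats themselves to be
connected. Take the forms $z,\ x,\ x-z,\ y,\ y-z$ with weights $3,1,1,2,2$, and
let $\zeta=\zeta_3$. The connected resonant flats are $\{z\}$ and $E$, and they
are nested. But $E/\{z\}$ is disconnected, and the two flats between $\{z\}$
and $E$ have weights $5$ and $7$. So the pole at $\zeta_3$ is simple.

\section{Applications}

\subsection{Zagier's matrix}

The matrix $A_n(q)$ is the $q$-Varchenko matrix of the braid arrangement
$\{x_i=x_j\}$ in $\R^n$ [MS, Cor.~3.1.2]. Let $\cD_n$ be the least common
denominator of its inverse. Here and below, denominators and least common
multiples are normalized to have constant term $1$. A family of sets is
{\em laminar} if any two members are nested or disjoint. Call an integer
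$s\ge2$ {\em $d$-resonant} if $d$ divides $s(s-1)$.

\bthm{THEOREM 3.1.1. [SHARP FORM OF ZAGIER'S CONJECTURE]} The multiplicity
$k_d(n)$ of $\Phi_d$ in $\cD_n$ is the largest cardinality of a laminar family
of subsets of $[1..n]$ whose sizes are all $d$-resonant. Equivalently,
$\cD_1=1$ and
$$\cD_n=(1-q^{n(n-1)})\lcm_{0<j<n}\cD_j\cD_{n-j}\qquad(n\ge2).$$
\ethm
{\bf Proof.} The flats correspond to the partitions of $[1..n]$, and
$2|X|=\sum|J|(|J|-1)$, summed over the blocks $J$. A minor $X/X'$ is the
graphic matroid of a disjoint union of complete multigraphs, one for each block
of $X$ which is not a block of $X'$. So a chain is connected if and only if
each step creates exactly one new block. By induction along the chain, it is
resonant at $\zeta_d$ if and only if all the new blocks have $d$-resonant
sizes. The new blocks form a laminar family. Conversely, a laminar family
listed by increasing size gives such a chain. Theorem 2.3.2 now yields the
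first assertion.

The proper subsets in a laminar family all fit into the two parts of some
splitting of $[1..n]$: take a maximal one and its complement. Therefore
\begin{equation}\label{rec}
k_d(n)=[\,d\mid n(n-1)\,]+\max_{0<j<n}\bigl(k_d(j)+k_d(n-j)\bigr),
\end{equation}
which is the stated recursion. \hfill$\Box$

\bthm{COROLLARY 3.1.2.} i) $\Delta_n$ divides $\cD_n$, and $\cD_n$ divides
$\prod_{s=2}^n(1-q^{s(s-1)})^{\lfloor n/s\rfloor}$.

ii) If $d$ is $1$, a prime power or twice a prime power, then $\Phi_d$ has the
same multiplicity in $\cD_n$ as in $\Delta_n$.

iii) Zagier's conjecture is true for $n\le7$ and false for every $n\ge8$. The
first exception is $\cD_8=(1-q^2+q^4)\Delta_8$.

iv) For every $\epsilon>0$,
$$\deg\cD_n=\frac{n^3}3\sum_{j\ge1}\frac1{j^3}+O(n^{5/2+\epsilon}).$$
\ethm
{\bf Proof.} Let $z_d(n)$ be the number of $d$-resonant $s\le n$. This is the
multiplicity of $\Phi_d$ in $\Delta_n$.

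i) The intervals $[1..s]$ with $s$ resonant form a laminar family, so
$k_d(n)\ge z_d(n)$. Members of the same size $s$ are disjoint, so there are at
most $\lfloor n/s\rfloor$ of them.

ii) For odd $d$ the resonant sizes for $d$ and $2d$ coincide. So we may assume
that $d$ is a prime power (the case $d=1$ being that of $d=2$). Then
$z_d(n)=\lfloor n/d\rfloor+\lfloor(n-1)/d\rfloor$. By (\ref{rec}) and i), it
suffices to prove $z_d(j)+z_d(n-j)\le z_d(n-1)$. Pairing the four integer parts
on the left in two ways, we get the bounds
$$2\lfloor(n-1)/d\rfloor\qquad\hbox{and}\qquad
\lfloor n/d\rfloor+\lfloor(n-2)/d\rfloor .$$
The first equals $z_d(n-1)$ if $d\nmid n-1$, and the second does if
$d\nmid n$. One of these cases always occurs.

iii) If $k_d(n)>z_d(n)$, a largest family has two disjoint members, so some
$s\le n/2$ is $d$-resonant. For $n\le7$ this forces $d\mid6$, which ii)
excludes. For $n=8$ it leaves only $d=12$. The $12$-resonant sizes are
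$4,9,12,\dots$, so $k_{12}(8)=2$ and $z_{12}(8)=1$. For any $n\ge8$, adding
$[5..8]$ to the family used in i) gives $k_{12}(n)>z_{12}(n)$.

iv) The upper bound in i) has degree
$$\sum_{j\ge1}\ \sum_{s\le n/j}s(s-1)=\frac{n^3}3\sum_{j\ge1}j^{-3}+O(n^2).$$
Also $k_d(n)\ge\lfloor n/s\rfloor$ for the least $d$-resonant $s$. So
$\deg\cD_n$ falls short of this degree by at most $\sum d\,n/t$. The sum is
over pairs $(d,t)$ in which $t\le n$ is $d$-resonant and some $s<t$ is also
$d$-resonant. Write $t(t-1)=cd$; the summand is at most $n^2/c$.

By the divisor bound there are $O(n^{1+\epsilon})$ pairs in all. So those with
$c>\sqrt n$ contribute $O(n^{5/2+\epsilon})$. For $c\le\sqrt n$ write
$s(s-1)=c'd$ with $1\le c'<c$. Then
$$c(2s-1)^2-c'(2t-1)^2=c-c'\ne0 .$$
For nonzero integers $u,v,w$, the equation $ux^2+vy^2=w$ has
$O((|uvw|P)^\epsilon)$ solutions with $1\le x,y\le P$ [VW, Lemma 3.5]. Hence
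each $c$ occurs for $O(c\,n^\epsilon)$ pairs, and these terms also contribute
$O(n^{5/2+\epsilon})$. \hfill$\Box$

\subsection{Multiparametric Gram matrices}

For the braid arrangement one can say more, by an argument independent of
Section 2. Let $A_n({\bf q})$ be the Gram matrix of generic weight of [MS]. Its
rows and columns are indexed by the orderings of $[1..n]$. An entry is the
product of the variables $q_{ij}$ over all pairs such that $i$ precedes $j$ in
the row ordering and follows $j$ in the column ordering.

A {\em binary tree} $T$ is a maximal laminar family of subsets of $[1..n]$ of
size at least $2$. Put
$$\Box_J=1-\prod_{i\ne j\in J}q_{ij},\qquad\Box_T=\prod_{J\in T}\Box_J .$$
The entry computed in the next proof can also be extracted from [MS,
Thm.~2.2.20].

\bthm{PROPOSITION 3.2.1.} Over $\Z[q_{ij}^{\pm1}]$, the entries of
$A_n({\bf q})^{-1}$ generate the same module as the fractions $1/\Box_T$. Hence,
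if the $q_{ij}$ are specialized to units of a unique factorization domain and
no $\Box_J$ with $|J|\ge2$ becomes zero, the least common denominator of the
inverse is $\lcm_T\Box_T$, up to a unit.
\ethm
{\bf Proof.} For $i<j$ write $q_{ij}=a_{ij}t_{ij}$ and $q_{ji}=a_{ij}/t_{ij}$.
Then $A_n({\bf q})$ is conjugate to the Varchenko matrix by a diagonal matrix
of monomials in the $t_{ij}$. Under this conjugation the terms $a^w$ in
Proposition 1.3.1 become monomials in the $q_{ij}$. By relabelling, it is
enough to consider the row $C=\{x_1<\cdots<x_n\}$.

Let $v_J$ be the indicator vector of the set of pairs in $J$. The flats in
$\cF(C)$ are the subdivisions of $[1..n]$ into intervals. So the elements of
$\Omega(C)$ are exactly the sums $w=\sum n_Jv_J$, with $n_J\ge1$, over laminar
families of intervals of size at least $2$. The expression is unique, $n_J$
being the number of $j\ge1$ for which $J$ is a block of $L_j(w)$. Moreover
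$\rho(w)=\sum n_J(|J|-1)$. Fixing the family and the parities of the $n_J$ and
summing, we get a signed monomial divided by $\prod\Box_J$. Every laminar
family extends to a binary tree, so each entry lies in the module generated by
the $1/\Box_T$.

Conversely, let $T$ be a binary tree. After relabelling it consists of
intervals. Put $w_T=\sum_{J\in T}v_J$. We claim that every $w\in\Omega(C)$ with
$w\equiv w_T\pmod2$ has family $T$, with all $n_J$ odd.

Let $T$ split $[1..n]$ into $[1..j]$ and $[j+1..n]$. The coefficient
$n_{[1..n]}=w_{1n}$ is odd. There is a position $j'$ such that no proper
interval of the family of $w$ contains both $j'$ and $j'+1$. Then
$w_{il}=w_{1n}$ is odd whenever $i\le j'<l$. If $j'<j$, this contradicts
$(w_T)_{1j}=2$. If $j'>j$, it contradicts $(w_T)_{j+1,n}=2$. So $j'=j$, and the
claim follows by subtracting $n_{[1..n]}v_{[1..n]}$ and applying induction to
the two parts. Therefore
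$$V^{-1}(C,C^{w_T})=\prod_{J\in T}\frac{(-1)^{|J|-1}a^{v_J}}{\Box_J},$$
and $1/\Box_T$ is a unit multiple of an entry of $A_n({\bf q})^{-1}$.
\hfill$\Box$

\rem Taking all $q_{ij}=q$ gives a second proof of Theorem 3.1.1. Taking
$q_{ij}=q^{b_{ij}}$, with integers $b_{ij}$ of arbitrary signs, gives the exact
denominators for the contravariant forms of quantum groups considered in [MS,
\S3.2], whenever these forms are nondegenerate.

\subsection{Finite Coxeter groups}

For a finite Coxeter group $W$ with length function $l$, let $\cD_W$ be the
least common denominator of the inverse of $\sum_{g\in W}q^{l(g)}g$ in the
group algebra. This is the element studied by Bo\.zejko and Speicher [BSp]. Its
matrix in the regular representation is the $q$-Varchenko matrix of the
reflection arrangement.

\bthm{COROLLARY 3.3.1.} We have $\cD_{W\times W'}=\cD_W\cD_{W'}$, and
$\cD_W=1$ for the trivial group. If $W$ is irreducible and has $N$
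reflections, then
$$\cD_W=(1-q^{2N})\lcm_{W'}\cD_{W'},$$
where $W'$ runs over the maximal standard parabolic subgroups.
\ethm
{\bf Proof.} The matrix for a product is a tensor product, so the orders of
poles add. Let $W$ be irreducible. Every proper flat is conjugate to the flat
spanned by a proper subset $J$ of the simple roots. So every chain, apart from
a possible last member $E$, is conjugate to a chain for some $W'$. By Theorem
2.3.2 it remains to show that $E/X$ is connected for each proper flat $X$,
which we may assume to be spanned by $J$.

The simple roots outside $J$ form a basis of $E/X$. As $W$ is irreducible, some
root involves all the simple roots. Hence the fundamental graph of $E/X$ with
respect to this basis is connected, and so is $E/X$. \hfill$\Box$

\rem For example, $\cD_{I_2(p)}=(1-q^2)(1-q^{2p})$ for $p\ge3$, and
$$\cD_{H_3}=(1-q^6)(1-q^{10})(1-q^{30}).$$

\end{document}
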